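\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bc}{b_{\mathrm{cri}}}
\newcommand{\Mcri}{M_{\mathrm{cri}}}
\newcommand{\Ptube}{\mathbb{P}_{\mathrm{tube}}}
\newcommand{\Xmax}{X_{\max}}
\newcommand{\Ymax}{Y_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\title[The optimal remainder in the volume-of-tube method]{The optimal remainder in the volume-of-tube method for Gaussian random fields with inhomogeneous variance}
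\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Gaussian random field whose Karhunen--Lo\`eve expansion has $n$ terms, Kuriki, Takemura and Taylor bounded the error of the tube method by a chi-square tail with $n$ degrees of freedom. We show that on a $d$-dimensional index set $n$ can be replaced by $\min\{2d,\max\{n-2,d+1\}\}$, and that this number is optimal for every $d$ and $n$. The result includes $n=\infty$, arbitrary variance functions and index sets with corners, and needs only two mean-square derivatives. It yields the optimal order of contact between the volume of a tube and the tube formula beyond the critical threshold. We also compute the coefficient of the remainder at the extremal order. For unit variance it is proportional to the volume of one level set of the correlation function.
\end{abstract}

\maketitle

\section{Introduction: The remainder of the tube method}

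Let $M$ be a compact smooth manifold of dimension $d\ge1$, possibly with corners, and let $H$ be a real separable Hilbert space of dimension $n$, where $d+2\le n\le\infty$. Let $\phi:M\to H$ be an injective $C^2$-map whose image has dense linear span, and assume that $\phi,\partial_1\phi,\ldots,\partial_d\phi$ are linearly independent at every point. We consider the continuous Gaussian random field
\[
 X(u)=\ip{\phi(u)}{\xi},\quad u\in M,\qquad \Xmax=\max_{u\in M}X(u),
\]
where $\xi$ is a standard Gaussian vector in $H$, understood as an isonormal process when $n=\infty$. The standard deviation of $X(u)$ is $\sigma(u)=|\phi(u)|$, and $n$ is the length of the Karhunen--Lo\`eve expansion. Put $\sigma_0=\max_M\sigma$.

For constant $\sigma$, the tube method \cite{sun,kt} and the equivalent Euler characteristic method \cite{tk,at} give an approximation $\Ptube(\Xmax>c)$ to the tail probability of $\Xmax$. Kuriki, Takemura and Taylor \cite{ktt} extended the tube method to non-constant $\sigma$. In their setting $n<\infty$, $M$ is a closed submanifold of $\S^{n-1}$, and $\phi(u)=\sigma(u)u$. They gave a volume formula that is exact above a threshold $\bc$, and deduced that
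\begin{equation}\label{old}
 \Delta(c):=\Ptube(\Xmax>c)-\P(\Xmax>c)=O\bigl(\bar G_n(c^2/\bc^2)\bigr).
\end{equation}
Here $\bar G_k$ is the upper probability of $\chi^2_k$, so that $\bar G_k(a^2)\asymp a^{k-2}e^{-a^2/2}$ as $a\to\infty$. The bound (\ref{old}) deteriorates as $n$ grows and has no meaning for $n=\infty$. They conjectured that the exponential accuracy persists in that case \cite[Remark 2.8]{ktt}.

The aim of this paper is to find the best possible form of (\ref{old}). We prove that $\bar G_n$ can be replaced by $\bar G_\nu$, where
\begin{equation}\label{nu}
 \nu=\min\bigl\{2d,\ \max\{n-2,d+1\}\bigr\}=
 \begin{cases}
 d+1 & (n=d+2),\\
 n-2 & (d+3\le n\le 2d+2),\\
 2d & (2d+2\le n\le\infty),
 \end{cases}
\end{equation}
and that $\nu$ cannot be lowered for any pair $(d,n)$. In particular, $\Delta(c)$ is always of order at most $c^{2d-2}e^{-c^2/2\bc^2}$. We also identify the coefficient of this term.

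Earlier general results for $n=\infty$ are on the exponential scale. For unit variance, Taylor, Takemura and Adler \cite[Theorem 4.3]{tta} bounded the error up to a factor $e^{o(c^2)}$. For non-constant variance, Aza\"is and Wschebor \cite{aw} and Cheng \cite{cheng} proved that the relative error is exponentially small, under further regularity conditions and without reaching the exponent given by $\bc$. Exact asymptotics of the error are known for certain stationary processes on an interval \cite{piterbarg,abw}. A Laplace evaluation for unit variance and finite $n$ is announced in \cite{tta}, and spherically contoured fields with finite $n$ are studied in \cite{ks}.

As in \cite{tta}, we control the error by counting the critical points that are not global maximizers. For a sufficiently smooth field of unit variance, Talagrand's inequality \cite{talagrand} can be applied to the auxiliary fields of \cite{tta}, and this suggests the power $2d-2$. In general these fields are singular, because a tangent plane of $\phi(M)$ may pass close to another part of $\phi(M)$. We divide pairs of points into two classes. Pairs of the first class are joined by a path along which $X$ is unlikely to drop, and are handled by a Morse inequality, a device also used in \cite{gayet}. For the other pairs, the singularity is compensated by a small curvature determinant. We show this with a Whitney-type covering and the gradient-image method of Aleksandrov.

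Section \ref{sec:main} states the results. Section \ref{sec:examples} gives examples, including those which show that (\ref{nu}) is optimal. The remaining proofs are in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

\subsection{Preliminary and notations}

For $z\in H$, put $f_z(u)=\ip{z}{\phi(u)}$. We call $u$ a \emph{critical point} of a function if its derivative at $u$ is nonpositive on the tangent cone of $M$. In the interior this means that the gradient vanishes. The set
\[
 Z_u=\{z\in H\mid u\text{ is a critical point of }f_z,\ f_z(u)=1\}
\]
is closed and convex. Define
\begin{equation}\label{R}
 R=1/\bc=\inf\{|z|\mid z\in Z_u\text{ and }f_z(w)\ge1\text{ for some }u\ne w\}.
\end{equation}
Then $1/\sigma_0\le R<\infty$, and
\begin{equation}\label{U}
 \text{if $z\in Z_u$ and $|z|<R$, then $u$ is the unique maximizer of $f_z$.}
\end{equation}

Let $M_j$ be the union of the open $j$-dimensional faces of $M$, so that $M_d$ is the interior. At $u\in M_j$, let $\nabla$ and $\nabla^2$ denote derivatives in local coordinates $t$ of $M_j$. Let $N_u$ be the orthogonal complement of the span of $\phi(u)$ and $\nabla\phi(u)$, and let $P_u^\perp$ be the projection onto $N_u$. There is a unique $z_u\perp N_u$ with $f_{z_u}(u)=1$ and $\nabla f_{z_u}(u)=0$. Put
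\begin{align*}
 q(u)&=|z_u|^2, & D(u,w)&=1-f_{z_u}(w), & A_u&=-\nabla^2f_{z_u}(u),\\
 \eta(u)&=(R^2-q(u))_+^{1/2}, & y(u,w)&=P_u^\perp\phi(w), & \II_u&=P_u^\perp\nabla^2\phi(u).
\end{align*}
We write $\hat y=y/|y|$ and $\Mcri=\{u\in M_d\mid q(u)<R^2\}$.

In the setting of \cite{ktt} we have $q=(1+\Vert\nabla\log\sigma\Vert^2)/\sigma^2$, and (\ref{R}) reads $R^2=\inf_{u\ne w}(q+D_+^2/|y|^2)$, with $0/0=0$. Thus $\bc$ is the number given by the formula of \cite[Theorem 2.3]{ktt}.

Let $\P_{u,x}$ be the conditional law given $X(u)=x$ and $\nabla X(u)=0$. It is obtained by replacing $\xi$ with $xz_u+P_u^\perp\xi$. Under this law
\begin{equation}\label{cond}
 X(w)=x-xD(u,w)+\ip{y(u,w)}{\xi},\qquad -\nabla^2X(u)=xA_u-\ip{\II_u}{\xi},
\end{equation}
where derivatives of $X$ are taken in mean square. On $M_j$ put $\mu(\dd u)=(2\pi)^{-(j+1)/2}\Gamma^{-1/2}\dd t$, where $\Gamma$ is the Gram determinant of $(\phi,\nabla\phi)$. The tube formula is
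\begin{equation}\label{Ptube}
 \Ptube(\Xmax>c)=\sum_{j=0}^d\int_{M_j}\int_c^\infty e^{-x^2q/2}\,
 \E_{u,x}\bigl[\det(-\nabla^2X(u));\,u\text{ critical}\bigr]\,\dd x\,\mu(\dd u).
\end{equation}
For closed $M$, expanding the determinant gives the formula of \cite[Theorem 2.7]{ktt}. It equals the expected Euler characteristic of $\{X\ge c\}$ when $n<\infty$, and also when $n=\infty$ under the path regularity assumed in \cite{at}. We do not need that regularity.

\subsection{Volume of tube formula beyond the threshold}

Let $n<\infty$ and $Y=X/|\xi|$. Then $\P(\Ymax>b)$ is the normalized volume of a spherical tube of non-constant radius. Let $\Ptube(\Ymax>b)$ be the expected sum of the signs of $\det(-\nabla^2Y)$ over the critical points of $Y$ above $b$. For closed $M$ this is the volume formula of \cite[Theorem 2.1]{ktt}, read for all $b>0$, and for $\sigma\equiv1$ it is Weyl's formula.

\begin{theorem}[Volume of tube]\label{thm:volume}
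Let $n<\infty$, and let $\nu$ be given by (\ref{nu}). There is a constant $C$, depending on $\phi$, such that
\[
 \bigl|\Ptube(\Ymax>b)-\P(\Ymax>b)\bigr|\le C\,(\bc-b)_+^{(n-\nu)/2},\qquad b>0.
\]
\end{theorem}

\subsection{Tail probability of the maximum}

\begin{theorem}[Tube method]\label{thm:tail}
Let $d+2\le n\le\infty$, and let $\nu$ be given by (\ref{nu}). Then
\[
 \P(\Xmax>c)=\Ptube(\Xmax>c)+O\bigl(\bar G_\nu(c^2/\bc^2)\bigr),\qquad c\to\infty.
\]
If $n<\infty$, the number $\mathcal N_c$ of critical points of $X$ above $c$ satisfies
\[
 \E(\mathcal N_c-1)_+=O\bigl(\bar G_\nu(c^2/\bc^2)\bigr).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:optimal}
For every $d\ge1$ and $d+2\le n\le\infty$ there are a connected closed $d$-dimensional submanifold $M$ of the unit sphere of $H$ and a smooth positive function $\sigma$ such that, for $\phi(u)=\sigma(u)u$,
\[
 \Delta(c)\asymp\bar G_\nu(c^2/\bc^2),\qquad c\to\infty.
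\]
If $n<\infty$, the difference in Theorem \ref{thm:volume} for this field is not $o((\bc-b)^{(n-\nu)/2})$ as $b\uparrow\bc$.
\end{theorem}

\begin{corollary}\label{cor:validity}
For every $n$, finite or infinite,
\begin{equation}\label{validity}
 \limsup_{c\to\infty}\frac1{c^2}\log\biggl|\frac{\Ptube(\Xmax>c)}{\P(\Xmax>c)}-1\biggr|
 \le-\frac12\biggl(\frac1{\bc^2}-\frac1{\sigma_0^2}\biggr).
\end{equation}
The right-hand side is negative when $M$ is closed.
\end{corollary}

This is the extension of \cite[Theorem 4.3]{tta} to non-constant variance that is asked for in \cite[Remark 2.8]{ktt}. In \cite{ktt} the relation is displayed as an equality, although (\ref{old}) and \cite{tta} give upper bounds. We do not claim equality for every field. It does hold whenever the coefficient $\kappa$ in the next theorem is positive.

\subsection{Laplace approximation of the remainder}

For $u\in\Mcri$, apply (\ref{U}) to $z_u+v$ with $v\in N_u$ and $|v|<\eta(u)$. For $w\ne u$ and every tangent vector $e$ we get
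\begin{equation}\label{DA}
 D(u,w)>0,\qquad D(u,w)\ge\eta(u)|y(u,w)|,\qquad A_u(e,e)\ge\eta(u)|\II_u(e,e)|.
\end{equation}
The normal directions in which the second inequality is an equality form the set
\[
 T_u=\{\hat y(u,w)\mid w\ne u,\ D(u,w)=\eta(u)|y(u,w)|\}.
\]
Let $\Hd$ denote the $d$-dimensional Hausdorff measure.

\begin{theorem}[Second term]\label{thm:second}
Assume that $d\ge2$, or that $\{u\in M_d\mid q(u)=R^2\}$ has measure zero. Then
\[
 \P(\Xmax>c)=\Ptube(\Xmax>c)-(\kappa+o(1))\,c^{2d-2}e^{-c^2/2\bc^2},\qquad c\to\infty,
\]
where
\[
 \kappa=\frac{\bc^2}{(2\pi)^{(d+1)/2}}\int_{\Mcri}\eta(u)^{d-1}
 \int_{T_u}\det\bigl(A_u-\eta(u)\ip{\II_u}{v}\bigr)\,\Hd(\dd v)\,\mu(\dd u)\in[0,\infty).
\]
\end{theorem}

\begin{corollary}\label{cor:unit}
Let $\sigma\equiv1$. Then $\bc=\cos\theta$ with $0<\theta<\pi/2$, and Theorem \ref{thm:second} holds for all $d\ge1$ with
\[
 \kappa=\frac{\Vol_{2d}\{(u,w)\in M\times M\mid \E[X(u)X(w)]=\cos2\theta\}}
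 {(2\pi)^{d+1}\,4^d\,\sin\theta\,\cos^{4d-3}\theta}.
\]
The volume is taken in the metric induced by $\phi$.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Two independent chi variables}

Let $M$ be the union of the unit spheres of the two factors of $\R^{d+1}\oplus\R^{d+1}$, and let $\sigma\equiv1$. Then $\Xmax$ is the larger of two independent $\chi_{d+1}$ variables. We have $\bc^2=1/2$ and $\Ptube(\Xmax>c)=2\bar G_{d+1}(c^2)$. Hence
\[
 \Delta(c)=\bar G_{d+1}(c^2)^2\sim\frac{\Vol_d(\S^d)^2}{(2\pi)^{d+1}}\,c^{2d-2}e^{-c^2},
\]
in agreement with Corollary \ref{cor:unit} for $\theta=\pi/4$.

\subsection{Largest eigenvalue of a Wishart matrix}

Let $p,m\ge2$, and let $\ell_1$ be the largest eigenvalue of a $p\times p$ Wishart matrix with $m$ degrees of freedom and any positive definite matrix parameter. By \cite[Section 3.2]{ktt}, $\ell_1=\Xmax^2$ for a field with $d=p+m-2$ and $n=pm$. The remainder in (\ref{old}) has $pm$ degrees of freedom, whereas that in Theorem \ref{thm:tail} has at most $2(p+m-2)$.

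\subsection{Connected index sets attaining the bound}\label{sec:sharp}

We prove the first assertion of Theorem \ref{thm:optimal}, using the upper bound of Theorem \ref{thm:tail}.

For $i=1,2$, take a $(d+1)$-dimensional subspace $V_i\subset H$, a unit vector $e_i\in V_i$, and a norm $\Vert\cdot\Vert_i$ on $V_i$ given by an inner product. These will be specified below. Let $\gamma\ge0$ be a smooth convex radial function which vanishes for $|t|\le1/8$ and is at least $4$ for $|t|=1/4$. On the geodesic disc
\[
 \mathcal D_i=\{(e_i+t)/|e_i+t|\mid t\in V_i,\ t\perp e_i,\ |t|<1/4\},
\]
define $\sigma$ by
\[
 \sigma(u)u=\frac{e_i+t}{\Vert e_i+t\Vert_i+\gamma(t)}.
\]
Then $\sigma<1/2$ near the rim. In both cases below the closed discs are disjoint. By the disc theorem, a diffeomorphism of a finite-dimensional sphere moves a standard $d$-sphere so that it contains slight enlargements of both discs. After a small perturbation away from the discs, its span is dense in $H$. Call this manifold $M$, and extend $\sigma$ smoothly with $0<\sigma<1/2$ off the discs.

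A critical point of $f_z$ in $\mathcal D_i$ with value $x>0$ is both a zero and a critical point of
\[
 t\mapsto\ip{z}{e_i+t}-x\bigl(\Vert e_i+t\Vert_i+\gamma(t)\bigr),
\]
whose Hessian is negative definite. It is therefore the unique maximizer of $f_z$ on $\mathcal D_i$, and it is nondegenerate. Let $F_i$ be the event that $X$ has a critical point above $c$ in $\mathcal D_i$. The disc $\mathcal D_i$ contributes $\P(F_i)$ to (\ref{Ptube}). Off the discs we have $\sigma<1/2$ and $q>4$. Lemma \ref{lem:tal} below then gives
\begin{equation}\label{FF}
 \Delta(c)=\P(F_1\cap F_2)+O(c^{d-1}e^{-2c^2}).
\end{equation}

(i) Suppose $n\ge d+3$. Put $n_0=\min\{n,2d+2\}=\nu+2$. Take an $n_0$-dimensional subspace $H_0\oplus H_1\oplus H_2$, an orthogonal sum with $\dim H_1=\dim H_2=n_0-d-1$. Let
\[
 V_i=H_0\oplus H_i,\qquad e_i\in H_i,\qquad \Vert v\Vert_i^2=|v_0|^2+|v_i|^2/2.
\]
On $\mathcal D_i$ we have $f_z^2\le|z_0|^2+2|z_i|^2$, and these two bounds add up to at most $2|z|^2$. For $|z|<1$ there is thus at most one critical point with value at least $1$. Hence $\bc\le1$.

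Let $\xi'$ be the projection of $\xi$ onto $H_0\oplus H_1\oplus H_2$, and let $\omega=\xi'/|\xi'|$. If $\omega$ lies in a small neighborhood of $(e_1+e_2)/\sqrt2$, then $X$ has a critical point in each disc, in the region where $\gamma=0$. The two critical values are positive, with squares
\[
 |\xi'|^2\bigl(1\pm(|\omega_1|^2-|\omega_2|^2)\bigr).
\]
For large $c$, both squares exceed $c^2$ if $|\xi'|^2>c^2+2$ and $\bigl||\omega_1|^2-|\omega_2|^2\bigr|<c^{-2}$. So $\P(F_1\cap F_2)$ is at least a constant times $c^{-2}\bar G_{n_0}(c^2)\asymp\bar G_\nu(c^2)$.

(ii) Suppose $n=d+2$. Let $e_1$ and $e_2$ make the angle $\pi/4$, and let $\Vert v\Vert_1=|v|$ and $\Vert v\Vert_2=|v|/2$. Since $\sigma\le1$ outside $\mathcal D_2$, again $\bc\le1$.

Let $\xi'$ be the projection of $\xi$ onto $V_1$. Suppose that $\xi'/|\xi'|$ is close to $e_1$, that $|\xi'|>c$, and that $|\xi-\xi'|\le1$. Then $F_1$ occurs. For large $c$ we also have $X(e_2)=2\ip{e_2}{\xi}>|\xi|$, so the maximizer of $X$ lies in $\mathcal D_2$ and $F_2$ occurs. So $\P(F_1\cap F_2)$ is at least a constant times $\bar G_{d+1}(c^2)=\bar G_\nu(c^2)$.

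In both cases, (\ref{FF}) and Theorem \ref{thm:tail} force $\bc=1$ and $\Delta(c)\asymp\bar G_\nu(c^2)$.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and Gaussian inequalities}

Fix finitely many charts, defined on closed cubes whose relative interiors cover $M$, in which the faces of $M$ are given by the vanishing of coordinates. Fix a distance on $M$ comparable to the Euclidean distance in each chart. The symbols $\lesssim$ and $O$ hide constants that do not depend on the points of $M$ or on the levels $x,c\ge3$. Sets defined below by existential quantifiers are analytic, and hence measurable.

We use the following form of \cite[Theorem 2.4]{talagrand}. For $m=0$ it is the union bound.

\begin{lemma}\label{lem:tal}
Let $T$ be a subset of the unit ball of $H$ that can be covered by $K\varepsilon^{-m}$ balls of radius $\varepsilon$, for each $0<\varepsilon\le1$. Then
\[
 \P\Bigl(\sup_{v\in T}\ip{v}{\xi}\ge a\Bigr)\le C(K,m)(1+a)^{m-1}e^{-a^2/2},\qquad a\ge0.
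\]
\end{lemma}

In particular, let $T$ be the image of a unit cube under a map whose norm and Lipschitz constant are $O(1)$. Since $|z_u|=O(1)$, for a large constant $K$ we have
\begin{equation}\label{crude}
 \P_{u,x}\Bigl(\sup_{v\in T}|\ip{v}{\xi}|\ge Kx\Bigr)\lesssim e^{-2R^2x^2}.
\end{equation}

Next let $n<\infty$, and let $\mathcal C$ be a convex set at distance at least $\rho$ from the origin. Its section by $xz_u+N_u$ is at distance at least $(\rho^2-x^2q)_+^{1/2}$ from $xz_u$. Enclosing this section in a half-space gives
\begin{equation}\label{convex}
 e^{-x^2q/2}\,\P_{u,x}(\xi\in\mathcal C)\lesssim\frac{e^{-\rho^2/2}}{1+(\rho^2-x^2q)_+^{1/2}}.
\end{equation}

For $u\in M_j$ and an event $E$, define
\[
 Q_{u,x}(E)=e^{-x^2q/2}\,\E_{u,x}\bigl[|\det\nabla^2X(u)|;\,E,\ u\text{ critical}\bigr].
\]
Splitting according to whether $|\ip{\II_u}{\xi}|\le Kx$, we obtain
\begin{equation}\label{weight}
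 Q_{u,x}(E)\lesssim x^je^{-x^2q/2}\,\P_{u,x}(E,\ u\text{ critical})+e^{-R^2x^2}.
\end{equation}

\subsection{Jacobian and critical points}

Let $n<\infty$. For $u\in M_j$ and $v\in N_u$, the $C^1$-map $(u,x,v)\mapsto xz_u+v$ has Jacobian $\Gamma^{-1/2}|\det(xA_u-\ip{\II_u}{v})|$. This follows by differentiating the equations $f_z(u)=x$ and $\nabla f_z(u)=0$; compare \cite[Section 4.2]{ktt}. For any measurable family of events $E_u$, the area formula gives
\begin{equation}\label{KR}
 \E\,\#\{u\in M_j\mid u\text{ critical},\ X(u)>c,\ E_u\text{ occurs}\}
 =\int_{M_j}\int_c^\infty Q_{u,x}(E_u)\,\dd x\,\mu(\dd u).
\end{equation}
It also shows that almost surely every critical point is nondegenerate. That is, the Hessian along its face is invertible, and the inward derivatives transverse to the face are negative.

In the same way, (\ref{Ptube}) is the expected sum of the signs of $\det(-\nabla^2X)$ over the critical points above $c$. Local maxima have sign $+1$, so
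\begin{equation}\label{DN}
 |\Delta(c)|\le\E(\mathcal N_c-1)_+.
\end{equation}

By (\ref{U}), a critical point $u$ of height $x$ that is not the unique maximizer forces $|\xi|\ge Rx$. Under $\P_{u,x}$ this has probability $\bar G_{n-j-1}(x^2\eta^2)\lesssim x^{(n-j-3)_+}e^{-x^2\eta^2/2}$. By (\ref{weight}) and (\ref{KR}),
\begin{equation}\label{finite}
 \E(\mathcal N_c-1)_+=O\bigl(c^{\max\{n-4,\,d-1\}}e^{-R^2c^2/2}\bigr).
\end{equation}
This accounts for the term $\max\{n-2,d+1\}$ in (\ref{nu}). The main task is to prove a bound of the order
\[
 \Lambda(c)=c^{2d-2}e^{-R^2c^2/2}.
\]

We need one consequence of Morse theory on manifolds with corners (\cite{gm}, \cite[Chapter 9]{at}). As the level decreases, the superlevel set changes, up to homotopy, by the attachment of one cell for each critical point, and the $0$-cells correspond to the local maxima. Hence, above a regular level,
\begin{equation}\label{morse}
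 \#\{\text{local maxima}\}-\#\{\text{components}\}\le\#\{\text{other critical points}\}.
\end{equation}
This passes from smooth functions to $C^2$-functions, since a close $C^2$-approximation preserves the numbers of critical points of each kind and does not increase the number of components.

\subsection{Reduction to interior points}

Put $L=160dR^2$. For $u\in\Mcri$, consider the events
\begin{align*}
 E_u^+&=\{X(w)\ge X(u)\text{ for some $w$ with }L\,D(u,w)\ge\eta(u)^2\},\\
 E_u^-&=\{X(w)>X(u)\text{ for some }w\}.
\end{align*}
With $\Omega$ the sure event, let
\[
 I_\pm(c)=\int_{\Mcri}\int_c^\infty Q_{u,x}(E_u^\pm)\,\dd x\,\mu(\dd u),\qquad
 I_0(c)=\int_{M_d\setminus\Mcri}\int_c^\infty Q_{u,x}(\Omega)\,\dd x\,\mu(\dd u).
\]
Since $Q_{u,x}(\Omega)\lesssim x^de^{-x^2q/2}$, we have
\begin{equation}\label{I0}
 I_0(c)\lesssim c^{d-1}e^{-R^2c^2/2}\le\Lambda(c).
\end{equation}
Under the hypothesis of Theorem \ref{thm:second}, moreover, $I_0(c)=o(\Lambda(c))$. This is clear for $d\ge2$ and follows by dominated convergence for $d=1$.

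\begin{proposition}\label{prop:reduction}
For $n\le\infty$ and all large $c$,
\[
 I_-(c)-I_0(c)-\frac{C\Lambda(c)}{\sqrt{\log c}}\le\Delta(c)\le I_+(c)+I_0(c)+\frac{C\Lambda(c)}{\sqrt{\log c}}.
\]
If $n<\infty$, the upper bound also holds for $\E(\mathcal N_c-1)_+$.
\end{proposition}

Until Step 5 of the proof we assume that $n<\infty$, and that $R$ is a positive number for which (\ref{U}) holds on the \emph{closed} ball $|z|\le R$. All the notation above then refers to this $R$. The constants in Steps 1--4 depend only on the charts, on upper bounds for $R$, $1/R$ and $\Vert\phi\Vert_{C^2}$, and on a lower bound for the Gram determinant of $(\phi,\partial_1\phi,\ldots,\partial_d\phi)$. In particular, they do not depend on $n$.

Let $M^*$ be the set of $u$ for which $Z_u$ meets the ball $|z|\le R$. Call an ordered pair $(u,w)$ \emph{linked} if
\begin{equation}\label{linked}
 |z|^2+L(1-f_z(w))<R^2\quad\text{for some $z\in Z_u$ with $|z|\le R$.}
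\end{equation}
The next lemma takes the place of the geodesic convexity of small balls in a set of positive reach \cite{blw}.

\begin{lemma}\label{lem:path}
Let $(u,w)$ be linked, and let $w\in M^*$. There is a path in $M^*$ from $u$ to $w$ such that every point $v$ on it has the following property. If $a,\delta>0$ and $z\in H$ satisfy $f_z(u)\ge a$, $f_z(w)\ge a$ and $f_z(v)\le a-\delta$, then
\[
 |z|\ge Ra+\frac{L\delta}{4R}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the convex hull of $\phi(M)$ and the ball of radius $1/R$ about the origin. Its polar is
\[
 \mathcal K^\circ=\{z\mid |z|\le R,\ f_z\le1\text{ on }M\}.
\]
Let $z^*$ satisfy (\ref{linked}), and put $D^*=1-f_{z^*}(w)$. By (\ref{U}) we have $z^*\in\mathcal K^\circ$. Thus $0\le D^*<1$ and $|z^*|<R$.

For $0\le t\le1$, let $m_t=(1-t)\phi(u)+t\phi(w)$ and $h_t=\max_{z\in\mathcal K^\circ}\ip{z}{m_t}$. Then $h_t$ is continuous, $1-D^*\le h_t\le1$, and $m_t/h_t\in\mathcal K$. So we can write
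\begin{equation}\label{decomp}
 m_t/h_t=(1-\lambda)k+\lambda p,\qquad k\in\conv\phi(M),\quad|p|\le1/R,\quad0\le\lambda\le1.
\end{equation}
Taking the inner product with $z^*$ gives $1-D^*\le1-\lambda+\lambda|z^*|/R$. By (\ref{linked}),
\[
 \lambda\le\frac{D^*}{1-|z^*|/R}\le\frac{2R^2}{L}\le\frac12.
\]

Fix $\zeta\in\mathcal K^\circ$ attaining $h_t$. Taking the inner product of (\ref{decomp}) with $\zeta$ gives $\ip{\zeta}{k}=1$. Hence $\max f_\zeta=1$. By (\ref{U}) the maximizer $v_t$ is unique, it belongs to $M^*$, and $k=\phi(v_t)$. This holds for every decomposition (\ref{decomp}). Limits of decompositions are decompositions, so $v_t$ is continuous in $t$ by compactness. Since $u,w\in M^*$, we have $h_0=h_1=1$, and therefore $v_0=u$ and $v_1=w$.

Finally, let $z$ be as in the statement, with $v=v_t$. Then (\ref{decomp}) gives $a\le(1-\lambda)(a-\delta)+\lambda|z|/R$. Hence $\lambda>0$, and $|z|/R-a\ge\delta(1-\lambda)/\lambda\ge L\delta/(4R^2)$.
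\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $M'=M$ if $d\ge2$, and $M'=M^*$ if $d=1$. Let $S_c$ be the number of critical points in $M'$ above $c$ that are not local maxima.

\smallskip
\emph{Step 1: $\E S_c\lesssim\Lambda(c)/c$.}
At such a point $u\in M_j$, we have $\nabla^2X(u)(e,e)>0$ for some unit tangent vector $e$. By (\ref{KR}), it suffices to show that $Q_{u,x}$ of this event is $O(x^{2d-2}e^{-R^2x^2/2})$.

If $d=1$, then $u$ is an interior point of $M$ lying in $M^*$, so $A_u\ge\eta|\II_u|$. The quantity in question is $e^{-x^2q/2}\,\E(\ip{\II_u}{\xi}-xA_u)_+\lesssim e^{-R^2x^2/2}$.

Let $d\ge2$. If $\eta(u)=0$, the claim follows from (\ref{weight}). Otherwise, consider the convex sets
\[
 \mathcal C_e=\{z\in Z_u\mid\nabla^2f_z(u)(e,e)>0\}\subset z_u+N_u.
\]
By (\ref{U}), they are at distance at least $\eta$ from $z_u$. For nonempty $\mathcal C_e$, let $v(e)$ be the unit vector pointing from $z_u$ to the nearest point of its closure. Under $\P_{u,x}$, the event $\xi/x\in\mathcal C_e$ implies $\ip{v(e)}{\xi}\ge x\eta$.

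The vectors $v(e)$ lie in the span of the entries of $\II_u$ and the $P_u^\perp\partial_i\phi(u)$, which has dimension at most $d^2+d$. By quantifier elimination, they form a semialgebraic set of dimension at most $j-1$ whose complexity is bounded in terms of $d$. Such a subset of the unit ball can be covered by $C(d)\varepsilon^{-(j-1)}$ balls of radius $\varepsilon\le1$ \cite[Corollary 5.7]{yc}. By Lemma \ref{lem:tal}, our event has probability $O(x^{d-2}e^{-x^2\eta^2/2})$. The claim now follows from (\ref{weight}).

\smallskip
\emph{Step 2: Counting.}
Put $\delta=\log c/(2R^2c)$. By Step 1, $\E S_{c-\delta}\lesssim\Lambda(c)/\sqrt c$. We define two counts of critical points $u$ above $c$.
\begin{itemize}
\item $\mathcal N'$ counts those for which there is a critical point $w$, possibly $u$ itself, such that $X(w)\ge X(u)$ and $(u,w)$ is not linked.
\item $\mathcal N''$ counts those for which there is $w\in M^*$ such that $X(w)\ge X(u)$, the pair $(u,w)$ is linked, and $X(v)\le c-\delta$ at some point $v$ of the path in Lemma \ref{lem:path}.
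\end{itemize}
We claim that
\begin{equation}\label{count}
 (\mathcal N_c-1)_+\le2S_{c-\delta}+\mathcal N'+\mathcal N''.
\end{equation}

The critical points above $c$ outside $M^*$ are counted by $\mathcal N'$, with $w=u$. Among those in $M^*$, discard the points that are not local maxima. There are at most $S_c$ of them. Of the remaining points, keep only one in each component of $M'\cap\{X>c-\delta\}$. This discards at most $S_{c-\delta}$ further points. For $d\ge2$ this follows from (\ref{morse}), since every component contains a local maximum. For $d=1$ it holds because consecutive local maxima in a component are separated by a local minimum.

Let $w$ be a highest point among those kept, and let $u$ be another one. No path in $M^*\cap\{X>c-\delta\}$ joins $u$ to $w$, so $u$ is counted by $\mathcal N'$ or $\mathcal N''$. This proves (\ref{count}).

\smallskip
\emph{Step 3: $\E\mathcal N''\lesssim\Lambda(c)/c$.}
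Fix $u$ and $x\ge c$. Consider the deterministic set of pairs $(w,v)$ for which $w\in M^*$, $(u,w)$ is linked, and $v$ lies on the corresponding path. Choose in this set an $x^{-2}$-net with $O(x^{4d})$ elements.

By (\ref{crude}), $X$ is $Kx$-Lipschitz outside an event of $\P_{u,x}$-probability $O(e^{-2R^2x^2})$. Suppose that this is so and that $u$ is counted by $\mathcal N''$. For large $c$, some pair in the net satisfies
\[
 X(u),\,X(w)\ge a:=x-K/x,\qquad X(v)\le a-\delta/2.
\]
By Lemma \ref{lem:path}, these inequalities define a convex set at distance at least $\rho=Ra+L\delta/(8R)$ from the origin. Since $a\ge x/2$ and $\delta\ge\log x/(2R^2x)$,
\[
 \rho^2/2\ge R^2x^2/2+5d\log x-O(1).
\]
By (\ref{convex}) and (\ref{weight}), the integrand in (\ref{KR}) is $O(x^{d+4d-5d}e^{-R^2x^2/2})$. The claim follows.

\smallskip
\emph{Step 4: The count $\mathcal N'$, and the lower bound.}
If $u\in\Mcri$ and $(u,w)$ is not linked, then taking $z=z_u$ gives $LD\ge\eta^2$. So the interior contributes at most $I_++I_0$ to $\E\mathcal N'$.

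Now fix $u\in M_j$ with $j<d$. Cover $M$ by $O(x^d)$ cells, each of which is the intersection of a face with a cube of side at most $1/x$ in a chart. In each cell that contains a point $w'$ with $(u,w')$ not linked, fix one such point. If $w$ is a critical point in the same cell, then $w'-w$ is tangent to the face, and
\[
 X(w')-X(w)=\ip{\phi(w')-\phi(w)-\nabla\phi(w)(w'-w)}{\xi}.
\]
After multiplication by $x^2$, the vector on the right is bounded and is a Lipschitz function of $xw$ with bounded constant. By (\ref{crude}), outside an event of probability $O(x^de^{-2R^2x^2})$, all these differences are at most $K/x$ in absolute value.

If $u$ is then counted by $\mathcal N'$, we have $\xi/x\in Z_u$ and $X(w')\ge x-K/x$ for one of the fixed points $w'$. These conditions define a convex set. Since $(u,w')$ is not linked, $|\xi|^2\ge R^2x^2-LK$ on this set. By (\ref{convex}),
\[
 e^{-x^2q/2}\,\P_{u,x}(u\text{ is counted by }\mathcal N')\lesssim\frac{x^d\,e^{-R^2x^2/2}}{1+x\eta}.
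\]
When $x\eta\le\sqrt{\log x}$, we use instead the trivial bound $e^{-x^2q/2}\le\sqrt x\,e^{-R^2x^2/2}$. In either case, by (\ref{weight}), the integrand in (\ref{KR}) is $O(x^{2d-1}e^{-R^2x^2/2}/\sqrt{\log x})$. So the boundary contributes $O(\Lambda(c)/\sqrt{\log c})$ to $\E\mathcal N'$. With (\ref{count}) and (\ref{DN}), this proves both upper bounds.

For the lower bound, $\Delta(c)$ is the expected sum of the signs of the critical points above $c$, with one global maximizer omitted. Critical points outside $M'$ that are not local maxima occur only for $d=1$, and lie in $M_d\setminus\Mcri$. Since $\Mcri\subset M'$, it follows that $\Delta(c)\ge I_-(c)-2\E S_c-I_0(c)$.

\smallskip
\emph{Step 5: Approximation.}
We return to $n\le\infty$ and to the number $R$ in (\ref{R}). We construct maps $\phi_k\to\phi$ in $C^2$, each with finite-dimensional range, and numbers $R_k\uparrow R$, such that (\ref{U}) holds for $\phi_k$ on the closed ball of radius $R_k$. For $n<\infty$ we take $\phi_k=\phi$.

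For $n=\infty$, fix $R''<R'<R$, and let $\phi^\varepsilon=\phi/(1+\varepsilon|\phi|^2)$. Suppose that $|z|\le R'$ and that $z$ belongs to the set $Z_u$ of $\phi^\varepsilon$. With $z'=(z-2\varepsilon\phi(u))/(1-\varepsilon|\phi(u)|^2)$, we have the identity
\[
 (1+\varepsilon|\phi(w)|^2)\bigl(\ip{z}{\phi^\varepsilon(w)}-1\bigr)+\varepsilon|\phi(w)-\phi(u)|^2
 =(1-\varepsilon|\phi(u)|^2)\bigl(f_{z'}(w)-1\bigr).
\]
It shows that $z'$ belongs to the set $Z_u$ of $\phi$. For small $\varepsilon$ we have $|z'|<R$, so the right-hand side is nonpositive. Since $\phi$ is bi-Lipschitz,
\begin{equation}\label{margin}
 \ip{z}{\phi^\varepsilon(w)}\le1-C^{-1}\varepsilon\dist(u,w)^2.
\end{equation}

The derivatives of $\phi^\varepsilon$ have compact range. Hence there is a finite-dimensional projection $\tilde\phi$ of $\phi^\varepsilon$ for which $\varepsilon'=\Vert\tilde\phi-\phi^\varepsilon\Vert_{C^2}$ is as small as we wish. Let $|\tilde z|\le R''$, with $\tilde z$ in the set $Z_u$ of $\tilde\phi$. Choose $z=\tilde z+O(\varepsilon')$ so that $\ip{z}{\phi^\varepsilon}$ and $\ip{\tilde z}{\tilde\phi}$ have the same value and the same $d$ first derivatives at $u$. These two functions differ at $w$ by $O(\varepsilon'\dist(u,w)^2)$. For small $\varepsilon'$, (\ref{margin}) shows that $u$ is the unique maximizer of $\ip{\tilde z}{\tilde\phi}$. This gives the required sequence.

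Apply Steps 1--4 to $(\phi_k,R_k)$. The constants are uniform in $k$, and we let $k\to\infty$ with $c$ fixed. By Lemma \ref{lem:tal}, the fields and the conditional fields (\ref{cond}) converge uniformly on $M$ in probability. Their derivatives at $u$ converge in every $L^p$. The transverse derivatives have nondegenerate conditional laws, and all integrands are dominated by $Cx^de^{-x^2/C}$. Hence (\ref{Ptube}) converges.

A point of $\Mcri$ belongs to the corresponding set for $(\phi_k,R_k)$ when $k$ is large. The event $E_u^+$ is defined by closed conditions on the compact set $M$, and $E_u^-$ by an open condition. Fatou's lemma gives
\[
 \limsup_k(I_+^{k}+I_0^{k})\le I_++I_0,\qquad\limsup_kI_0^{k}\le I_0,\qquad\liminf_kI_-^{k}\ge I_-.
\]
This proves the proposition at the continuity points of $\P(\Xmax>c)$, and by right-continuity at all large $c$.
\end{proof}

\subsection{The main estimate}

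In this subsection $n\le\infty$, and $R$ is given by (\ref{R}).

\begin{proposition}\label{prop:main}
There is a $\mu$-integrable function $\Psi$ on $\Mcri$ such that
\[
 Q_{u,x}(E_u^+)\le\Psi(u)\,x^{2d-1}e^{-R^2x^2/2},\qquad x\ge3.
\]
\end{proposition}

For $u\in M_d$ and $w\ne u$, put $r=\dist(u,w)$ and $s=|y(u,w)|/r$. Both $z_u$ and $P_u^\perp$ are Lipschitz on $M_d$, and $y(u,\cdot)$ vanishes at $u$ together with its first derivatives. Hence $s\lesssim r$. For $u'\in M_d$ we also have
\[
 y(u,w)-y(u',w)=(P_u^\perp-P_{u'}^\perp)(\phi(w)-\phi(u))-y(u',u).
\]
Consequently, if $\dist(u,u')\le r$ and $\dist(w,w')\le r$, then
\begin{equation}\label{lip}
 |y(u,w)-y(u',w')|\lesssim r\bigl(\dist(u,u')+\dist(w,w')\bigr).
\end{equation}

Fix a small $\varepsilon>0$. We cover the set $\{s>0\}$ by countably many products $U_i\times W_i$. Here $U_i\subset M_d$ and $W_i\subset M$ are closed balls of radius $\varepsilon s_i$ about points $u_i$ and $w_i$, and $r_i,s_i>0$ are the values of $r,s$ at $(u_i,w_i)$. By the Vitali covering lemma, we can arrange that the products with radii divided by five are disjoint. Comparing volumes and using (\ref{lip}), we get
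\begin{equation}\label{whitney}
 \sum_is_i^{2d}<\infty,\qquad |y|\asymp r_is_i\ \text{ on }U_i\times W_i.
\end{equation}

The following lemma says that the curvature is small on average wherever a tangent plane passes close to another point of $\phi(M)$.

\begin{lemma}\label{lem:MA}
For $\alpha\ge1$, let $U_i(\alpha)$ be the set of $u\in U_i\cap\Mcri$ such that $D(u,w)\le\alpha r_is_i^2$ for some $w\in W_i$. If $\varepsilon$ is small enough, then, uniformly in $i$ and $\alpha$,
\[
 \int_{U_i(\alpha)}\det A_u\,\mu(\dd u)\lesssim\alpha s_i^{d+1}.
\]
\end{lemma}

\begin{proof}
Write $r=r_i$ and $s=s_i$, and work in a chart containing $U_i$. If $\alpha s>\varepsilon$, the trivial bound $O(s^d)$ suffices. So assume that $\alpha s\le\varepsilon$ and that $U_i(\alpha)$ is nonempty. The constants in the rest of the proof do not depend on $\varepsilon$.

Define the Lipschitz map $\tau:M\to\R^d$ by
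\begin{equation}\label{tau}
 \phi(w)=(1-D(u_i,w))\phi(u_i)+\tau(w)\cdot\nabla\phi(u_i)+y(u_i,w),
\end{equation}
and let $\tau_0=\tau(w_i)$. Since $D$ is Lipschitz and $U_i(\alpha)$ is nonempty, $|D(u_i,w_i)|\lesssim\alpha rs^2+\varepsilon s\lesssim\varepsilon r$. Also $|y(u_i,w_i)|\le\varepsilon r$, whereas $|\phi(w_i)-\phi(u_i)|\asymp r$. Thus $|\tau_0|\asymp r$ for small $\varepsilon$.

For $u\in U_i$, the function $f_{z_u}-f_{z_{u_i}}$ has $C^2$-norm $O(s)$. Put
\[
 g(t)=-f_{z_{u_i}}(t)+Ks|t-u_i|^2,
\]
with the constant $K$ so large that $g+f_{z_u}$ is convex on the chart for all $u\in U_i$. If also $u\in\Mcri$, then $u$ is the unique minimizer of $-f_{z_u}$. Writing $g=(g+f_{z_u})-f_{z_u}$, we see that $g$ lies strictly above its tangent plane at $u$, away from $u$, and that $\nabla^2g(u)\ge A_u\ge0$. Hence $\nabla g$ is injective on $U_i\cap\Mcri$. The area formula gives
\begin{equation}\label{image}
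 \int_{U_i(\alpha)}\det A_u\,\mu(\dd u)\lesssim\Vol_d\bigl(\nabla g(U_i(\alpha))\bigr).
\end{equation}

The image $\nabla g(U_i(\alpha))$ has diameter $O(s)$. We show that it is thin in the direction $\tau_0$. Suppose that $u,u'\in U_i(\alpha)$ and
\[
 \nabla g(u)-\nabla g(u')=\beta\,\tau_0/|\tau_0|,\qquad\beta\ge0.
\]
Let $F=f_{z_u}-f_{z_{u'}}$. Since $\nabla f_{z_u}(u)=0$ and $\nabla f_{z_{u_i}}(u_i)=0$,
\[
 \nabla g(u)=\nabla(f_{z_u}-f_{z_{u_i}})(u)+O(s^2)=\nabla f_{z_u}(u_i)+O(s^2),
\]
and similarly for $u'$. Therefore $\nabla F(u_i)=\beta\tau_0/|\tau_0|+O(s^2)$. Moreover $F(u)\ge0\ge F(u')$, so $F$ has a zero on the segment from $u$ to $u'$. Since $\nabla^2F=O(s)$, it follows that $|F(u_i)|\lesssim\varepsilon s(\beta+s^2)$.

Take the inner product of (\ref{tau}) with $z_u-z_{u'}$, which has norm $O(s)$. For every $w\in W_i$ we obtain
\[
 F(w)=\beta|\tau_0|+O(\varepsilon s\beta)+O(rs^2)\ge\tfrac12\beta|\tau_0|-O(rs^2).
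\]
On the other hand, $F(w)=D(u',w)-D(u,w)\le\alpha rs^2$ for some $w\in W_i$. Hence $\beta\lesssim\alpha s^2$. By Fubini's theorem, the volume in (\ref{image}) is $O(s^{d-1}\cdot\alpha s^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $u\in\Mcri$ and put $a=x\eta(u)$. If $a\le1$, then $Q_{u,x}(\Omega)\lesssim x^de^{-R^2x^2/2}$, which suffices. Assume $a\ge1$.

By (\ref{DA}), $-A_u\le\eta\ip{\II_u}{v}\le A_u$ for every unit vector $v$. Therefore $\eta\ip{\II_u}{\xi}=A_u^{1/2}\,\Xi\,A_u^{1/2}$, where $\Xi$ is a centered Gaussian matrix whose entries have variance at most one. Under $\P_{u,x}$ this gives $|\det\nabla^2X(u)|\le x^d\det A_u\,(1+|\Xi|/a)^d$. Splitting according to whether $|\Xi|\le Ka$, we get
\begin{equation}\label{refined}
 Q_{u,x}(E_u^+)\lesssim x^de^{-x^2q/2}\det A_u\,\bigl(\P_{u,x}(E_u^+)+e^{-a^2/2}\bigr).
\end{equation}

By (\ref{cond}), $E_u^+$ requires $\ip{y(u,w)}{\xi}\ge xD(u,w)$ for some $w$ with $LD(u,w)\ge\eta^2$. Then $y(u,w)\ne0$, so $(u,w)$ lies in some $U_i\times W_i$. Fix $i$ such that $u\in U_i$ and $W_i'=\{w\in W_i\mid LD(u,w)\ge\eta^2\}$ is nonempty. By (\ref{DA}), there is an integer $k\ge1$ with
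\[
 2^{k-1}\le\min_{w\in W_i'}\frac{D(u,w)}{\eta|y(u,w)|}<2^k.
\]
At a minimizing $w$ we have $\eta^2\le LD\le L2^k\eta|y|$. By (\ref{whitney}), $\eta\lesssim2^ks_i$ and $D\lesssim4^kr_is_i^2$. In particular, $u\in U_i(C4^k)$.

By (\ref{lip}) and (\ref{whitney}), the map $w\mapsto\hat y(u,w)$ has Lipschitz constant $O(1/s_i)$ on $W_i$, a ball of radius $\varepsilon s_i$. So Lemma \ref{lem:tal} applies to its image with $m=d$ and a uniform constant. The part of $E_u^+$ coming from $W_i'$ has probability at most
\[
 \P\Bigl(\sup_{w\in W_i}\ip{\hat y(u,w)}{\xi}\ge2^{k-1}a\Bigr)
 \lesssim(2^ka)^{d-1}e^{-4^ka^2/8}
 \lesssim(4^ks_ix)^{d-1}e^{-4^k/8}e^{-a^2/2}.
\]
By (\ref{refined}), the required inequality holds with
\[
 \Psi(u)=C+C\det A_u\sum_i\sum_{k\ge1}(4^ks_i)^{d-1}e^{-4^k/8}\,\mathbf 1\{u\in U_i(C4^k)\}.
\]
Lemma \ref{lem:MA} and (\ref{whitney}) give
\[
 \int_{\Mcri}\Psi\,\dd\mu\lesssim1+\sum_{k\ge1}4^{kd}e^{-4^k/8}\sum_is_i^{2d}<\infty.\qedhere
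\]
\end{proof}

\subsection{Tail probability and volume of tube}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Proposition \ref{prop:main} gives $I_+(c)\lesssim\Lambda(c)$. By Proposition \ref{prop:reduction} and (\ref{I0}),
\[
 |\Delta(c)|\lesssim\Lambda(c)\asymp\bar G_{2d}(R^2c^2).
\]
For $n<\infty$ the same bound holds for $\E(\mathcal N_c-1)_+$. Combining this with (\ref{finite}) and (\ref{DN}) proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $\mathcal N_b^Y$ be the number of critical points of $Y$ above $b$, and put $\mathcal E(b)=\E(\mathcal N_b^Y-1)_+$. This function bounds the difference in the theorem. It is nonincreasing, it is bounded by the area formula, and it vanishes for $b\ge\bc$ by (\ref{U}). Since $|\xi|$ is independent of $Y$,
\[
 \mathcal E(b)\,\bar G_n(c^2/b^2)\le\E\,\mathcal E(c/|\xi|)=\E(\mathcal N_c-1)_+\lesssim\bar G_\nu(c^2/\bc^2).
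\]
For $b<\bc$ close to $\bc$, take $c=(\bc-b)^{-1/2}$. Then $c^2(b^{-2}-\bc^{-2})=O(1)$, and so $\mathcal E(b)\lesssim c^{\nu-n}=(\bc-b)^{(n-\nu)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The first assertion was proved in Section \ref{sec:sharp}. For the second, $\Delta(c)$ is the expectation of the signed difference in Theorem \ref{thm:volume} at $b=c/|\xi|$. We have $\E(\bc-c/|\xi|)_+^{(n-\nu)/2}\asymp\bar G_\nu(c^2/\bc^2)$, and for fixed $\varepsilon>0$ the event $c/|\xi|<\bc-\varepsilon$ has exponentially smaller probability. A difference of order $o((\bc-b)^{(n-\nu)/2})$ would thus give $\Delta(c)=o(\bar G_\nu(c^2/\bc^2))$, contradicting the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:validity}]
Since $\P(\Xmax>c)\ge\frac12\bar G_1(c^2/\sigma_0^2)$, (\ref{validity}) follows from Theorem \ref{thm:tail}.

Suppose that $M$ is closed and $R=1/\sigma_0$. Take a minimizing sequence $z_k\in Z_{u_k}$ in (\ref{R}), with $u_k\to u$. Since $\ip{z_k}{\phi(u_k)}=1$, we get $\sigma(u)=\sigma_0$ and $z_k\to z=\phi(u)/\sigma_0^2$. Now
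\[
 f_z(w)\le1-|\phi(w)-\phi(u)|^2/(2\sigma_0^2),
\]
so $f_z$ has a unique, nondegenerate maximum. For large $k$, therefore, $f_{z_k}$ has only one critical point with value at least $1$. But by (\ref{R}) it has two, namely $u_k$ and a maximizer different from $u_k$. This is a contradiction.
\end{proof}

\subsection{Laplace approximation of the remainder}

Put $\psi(a)=(2\pi)^{-(d+1)/2}a^{d-1}e^{-a^2/2}$. The next lemma is a Gaussian counterpart of Kneser's theorem on the Minkowski content of rectifiable sets \cite[3.2.39]{federer}.

\begin{lemma}\label{lem:content}
Let $T$ be the image of a compact subset of $M$ under a $C^1$-map from a neighborhood of that subset into the unit sphere of $H$. Let $\Pi:H\to\R^m$ be bounded and linear, and let $h\ge0$ be a continuous function on $\R^m$ of polynomial growth. Then
\[
 \lim_{a\to\infty}\frac1{\psi(a)}\E\Bigl[h(\Pi\xi/a);\ \sup_{v\in T}\ip{v}{\xi}>a\Bigr]=\int_Th(\Pi v)\,\Hd(\dd v).
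\]
The same holds with $\ge$ in place of $>$.
\end{lemma}

\begin{proof}
The proof is the same for both inequalities. Put $p_a(S)=\P(\sup_{v\in S}\ip{v}{\xi}>a)/\psi(a)$. We first show that
\begin{equation}\label{pa}
 p_a(S)\to\Hd(S)
\end{equation}
for every compact $S\subset T$.

(i) Consider a compact subset $S$ of a great sphere $\S^d$, and let $\xi'$ be the projection of $\xi$ onto the span of this sphere. The event in $p_a(S)$ contains $\{\xi'/|\xi'|\in S,\ |\xi'|>a\}$. It is contained in the union of the corresponding event for the $\varepsilon$-neighborhood of $S$ and the event $\{|\xi'|>a/\cos\varepsilon\}$. Since $\bar G_{d+1}(a^2)\sim\Hd(\S^d)\psi(a)$, (\ref{pa}) holds for such $S$.

(ii) Let $v(t)$ be the given map and $J$ its Jacobian. On a small cube about $t_0$,
\[
 |v(t)-v(t')|\le\bigl|\bigl(\nabla v(t_0)^*\nabla v(t_0)+\varepsilon I\bigr)^{1/2}(t-t')\bigr|.
\]
Small subsets of $\R^d$ embed in $\S^d$ with distortion arbitrarily close to one. Apply Slepian's inequality and (i) on each cube of a fine partition, and let $\varepsilon\to0$. For compact $B$ this gives
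\begin{equation}\label{upperJ}
 \limsup_{a\to\infty}p_a(v(B))\le\int_BJ\,\dd t.
\end{equation}

Near a point where $J>0$, the map is almost an isometry after a linear change of coordinates. Slepian's inequality and (i) then give $\liminf p_a(S)\ge(1-\varepsilon)\Hd(S)$ for compact subsets $S$ of the image of a small cube about that point. By the area formula, any compact $S\subset T$ contains finitely many disjoint compact sets of this kind that carry all but $\varepsilon$ of its measure. If the events for two of these sets both occur, then $\ip{v+v'}{\xi}>2a$ for some $v,v'$ with $|v+v'|$ bounded away from $2$. By Lemma \ref{lem:tal}, this has probability $o(\psi(a))$. Hence $\liminf p_a(S)\ge\Hd(S)$ for all compact $S\subset T$.

(iii) By (ii), (\ref{pa}) holds for injective images of compact sets. It extends to finite unions of such sets, by the lower bound in (ii) and the inequality
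\[
 p_a(S\cup S')\le p_a(S)+p_a(S')-p_a(S\cap S').
\]
A general $S$ is the union of finitely many injective images and the image of a compact set on which $J\le\varepsilon$. Applying (\ref{upperJ}) to the last set proves (\ref{pa}).

Now let $v^*$ be a measurable maximizer of $\ip{v}{\xi}$ on $T$. By (\ref{pa}) and the portmanteau theorem, the measures $\P(v^*\in\cdot\,,\ \ip{v^*}{\xi}>a)/\psi(a)$ converge weakly to $\Hd$ on $T$.

It remains to replace $\Pi v^*$ by $\Pi\xi/a$. Let $e$ be a unit vector and $0<\varepsilon\le1/2$. If $\ip{v}{\xi}>a$ and $\ip{e}{\xi}>a(\ip{e}{v}+\varepsilon)$, then
\[
 \ip{v+\varepsilon e}{\xi}>a(1+\varepsilon\ip{e}{v}+\varepsilon^2)\ge a(1+\varepsilon^2/3)\,|v+\varepsilon e|.
\]
By Lemma \ref{lem:tal}, the probability that this happens for some $v\in T$ is exponentially smaller than $\psi(a)$. Using finitely many $e$, we see that the same is true of the event $\{\ip{v^*}{\xi}>a,\ |\Pi\xi/a-\Pi v^*|>\varepsilon\}$. By H\"older's inequality this event contributes $o(\psi(a))$ to the expectation, and the lemma follows from the continuity of $h$.
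\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Fix $u\in\Mcri$. Put $a=x\eta$, $\Pi v=\ip{\II_u}{v}$ and $h(B)=|\det(A_u-\eta B)|$. Then
\[
 Q_{u,x}(E)=x^de^{-x^2q/2}\,\E_{u,x}[h(\Pi\xi/a);E].
\]
By (\ref{DA}), the absolute value in $h(\Pi v)$ can be dropped when $|v|=1$. Let
\[
 \kappa(u)=(2\pi)^{-(d+1)/2}\,\eta^{d-1}\int_{T_u}h(\Pi v)\,\Hd(\dd v).
\]

The set $T_u$ is an increasing union of compact sets $T$ of the kind in Lemma \ref{lem:content}. For each of them, $E_u^-$ contains the event $\sup_{v\in T}\ip{v}{\xi}>a$. Hence
\[
 \liminf_{x\to\infty}\frac{Q_{u,x}(E_u^-)}{x^{2d-1}e^{-R^2x^2/2}}\ge\kappa(u).
\]

The event $E_u^+$ says that $\ip{\eta y/D}{\xi}\ge a$ somewhere on the compact set $\{w\mid LD\ge\eta^2\}$. On this set $\eta y/D$ is Lipschitz and has norm at most one. Let $B_\varepsilon$ be the subset where its norm is at least $1-\varepsilon$. By Lemma \ref{lem:tal} and H\"older's inequality, the points outside $B_\varepsilon$ contribute $o(\psi(a))$ to the expectation. On $B_\varepsilon$ the inequality implies $\ip{\hat y}{\xi}\ge a$, so we may apply Lemma \ref{lem:content} to $\hat y(u,B_\varepsilon)$. As $\varepsilon\downarrow0$, these compact sets decrease to a subset of $T_u$. Hence
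\[
 \limsup_{x\to\infty}\frac{Q_{u,x}(E_u^+)}{x^{2d-1}e^{-R^2x^2/2}}\le\kappa(u).
\]

Proposition \ref{prop:main} supplies an integrable majorant for the last ratio. Since $\int_c^\infty x^{2d-1}e^{-R^2x^2/2}\dd x\sim R^{-2}\Lambda(c)$, Fatou's lemma and its reverse give
\[
 \limsup_{c\to\infty}\frac{I_+(c)}{\Lambda(c)}\le R^{-2}\int_{\Mcri}\kappa(u)\,\mu(\dd u)=\kappa\le\liminf_{c\to\infty}\frac{I_-(c)}{\Lambda(c)}.
\]
As $I_0=o(\Lambda)$, Proposition \ref{prop:reduction} yields $\Delta(c)/\Lambda(c)\to\kappa$. The limit is finite by Theorem \ref{thm:tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unit}]
Here $z_u=\phi(u)$ and $q=1$. If $\phi(u)+v\in Z_u$, then $f_v(u)=0$ and $u$ is a critical point of $f_v$. Hence
\[
 f_{\phi(u)+v}(w)\le1-\tfrac12|\phi(w)-\phi(u)|^2+C|v|\dist(u,w)^2,
\]
which is less than $1$ for $w\ne u$ and small $|v|$. So $R>1$, $\eta=\tan\theta>0$, and Theorem \ref{thm:second} applies. The measure $\mu$ on $M_d$ is $(2\pi)^{-(d+1)/2}$ times the induced volume.

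Fix $w$ and put $\varrho(u)=\ip{\phi(u)}{\phi(w)}$. In terms of the induced metric and its connection,
\[
 A_u=I,\qquad D=1-\varrho,\qquad|y|^2=1-\varrho^2-|\nabla\varrho|^2,\qquad\nabla^2\varrho=-\varrho I+\ip{\II_u}{y}.
\]
The function $D^2-\eta^2|y|^2$ is nonnegative and of class $C^1$ in $u\in M_d$. At a zero its gradient vanishes, which gives
\[
 D\,\bigl(I-\eta\ip{\II_u}{\hat y}\bigr)\nabla\varrho=0.
\]
So a pair contributes to $\kappa$ only if $\nabla\varrho=0$. For such pairs with $u\ne w$, the equality $D=\eta|y|$ is equivalent to $\varrho=\cos2\theta$. In that case
\[
 \hat y=\frac{\phi(w)-\phi(u)\cos2\theta}{\sin2\theta},
\]
so the map $\phi(w)\mapsto\hat y$ multiplies $\Hd$ by $(\sin2\theta)^{-d}$.

Conversely, $\nabla\varrho$ and $\nabla^2\varrho$ vanish at almost every point of the level set $\{\varrho=\cos2\theta\}$. At these points $\ip{\II_u}{y}=(\cos2\theta)I$, and so $\det(I-\eta\ip{\II_u}{\hat y})=(2\cos^2\theta)^{-d}$. By Fubini's theorem,
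\[
 \kappa=\frac{\cos^2\theta\,\tan^{d-1}\theta}{(2\pi)^{d+1}(2\cos^2\theta\,\sin2\theta)^d}\,
 \Vol_{2d}\{(u,w)\mid\ip{\phi(u)}{\phi(w)}=\cos2\theta\},
\]
which simplifies to the stated formula.
\end{proof}

\begin{thebibliography}{ABW02}

\bibitem[AT07]{at} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem[ABW02]{abw} J.-M. Aza\"is, J.-M. Bardet, and M. Wschebor, \emph{On the tails of the distribution of the maximum of a smooth stationary Gaussian process}, ESAIM Probab. Stat. \textbf{6} (2002), 177--184.

\bibitem[AW08]{aw} J.-M. Aza\"is and M. Wschebor, \emph{A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail}, Stochastic Process. Appl. \textbf{118} (2008), 1190--1218.

\bibitem[BLW19]{blw} J.-D. Boissonnat, A. Lieutier, and M. Wintraecken, \emph{The reach, metric distortion, geodesic convexity and the variation of tangent spaces}, J. Appl. Comput. Topol. \textbf{3} (2019), 29--58.

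\bibitem[Che23]{cheng} D. Cheng, \emph{The expected Euler characteristic approximation to excursion probabilities of smooth Gaussian random fields with general variance functions}, arXiv:2309.05627.

\bibitem[Fed69]{federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[Gay21]{gayet} D. Gayet, \emph{Asymptotic topology of excursion and nodal sets of Gaussian random fields}, arXiv:2104.05276.

\bibitem[GM88]{gm} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[KS25]{ks} S. Kuriki and E. Spodarev, \emph{Tube formula for spherically contoured random fields with subexponential marginals}, arXiv:2507.11154.

\bibitem[KT01]{kt} S. Kuriki and A. Takemura, \emph{Tail probabilities of the maxima of multilinear forms and their applications}, Ann. Statist. \textbf{29} (2001), 328--371.

\bibitem[KTT21]{ktt} S. Kuriki, A. Takemura, and J.~E. Taylor, \emph{The volume-of-tube method for Gaussian random fields with inhomogeneous variance}, arXiv:2108.02118.

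\bibitem[Pit96]{piterbarg} V.~I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, American Mathematical Society, 1996.

\bibitem[Sun93]{sun} J. Sun, \emph{Tail probabilities of the maxima of Gaussian random fields}, Ann. Probab. \textbf{21} (1993), 34--71.

\bibitem[TK02]{tk} A. Takemura and S. Kuriki, \emph{On the equivalence of the tube and Euler characteristic methods for the distribution of the maximum of Gaussian fields over piecewise smooth domains}, Ann. Appl. Probab. \textbf{12} (2002), 768--796.

\bibitem[Tal94]{talagrand} M. Talagrand, \emph{Sharper bounds for Gaussian and empirical processes}, Ann. Probab. \textbf{22} (1994), 28--76.

\bibitem[TTA05]{tta} J.~E. Taylor, A. Takemura, and R.~J. Adler, \emph{Validity of the expected Euler characteristic heuristic}, Ann. Probab. \textbf{33} (2005), 1362--1396.

\bibitem[YC04]{yc} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Mathematics, vol. 1834, Springer, 2004.

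\end{thebibliography}

\end{document}
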